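\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Batch code lower bounds by counting minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-batch code stores $n$ information symbols in $N$ codeword symbols so that any $k$ requests, repetitions allowed, can be answered from disjoint parts of the codeword. Li and Wootters proved that a systematic linear $k$-batch code has redundancy $r=\Omega(\sqrt{Nk})$, and Alrabiah and Guruswami gave a second proof. We give a simpler one. For $t=\lfloor k/3\rfloor$, we write down one $r\times r$ matrix whose $t\times t$ minors span all squarefree monomials of degree $t$ in $n$ variables. Hence $\binom nt\le\binom rt^2$, and the bound follows. In characteristic two, and in particular for binary codes, the same argument works without a systematic encoding.
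\end{abstract}

\section{Introduction}

In this note we give a short proof of the Li--Wootters lower bound on the redundancy of linear \emph{batch codes}.

Batch codes are due to Ishai, Kushilevitz, Ostrovsky and Sahai \cite{IKOS04}, whose motivations were load balancing and private information retrieval. Imagine $k$ users, each asking for one of $n$ stored symbols. A batch code serves all of them without reading any codeword position twice. The basic question is how much extra storage this requires.

\begin{definition}\label{def:batch}
Let $\F$ be a field and let $n\ge1$. A linear map $C:\F^n\to\F^N$ is a \emph{linear $k$-batch code} if every list of requests $i_1,\dots,i_k\in[n]$, not necessarily distinct, admits pairwise disjoint \emph{recovery sets} $R_1,\dots,R_k\subseteq[N]$, meaning that $x_{i_j}$ is a linear function of $C(x)|_{R_j}$ for each $j$. The \emph{length} of $C$ is $N$ and its \emph{redundancy} is $r=N-n$. The encoding is \emph{systematic} if the first $n$ coordinates of $C(x)$ are $x_1,\dots,x_n$.
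\end{definition}

\begin{remark}
In the terminology of \cite{IKOS04}, these are primitive multiset batch codes. One parity symbol already gives a $2$-batch code, so lower bounds that grow with $N$ require $k\ge3$.
\end{remark}

The following is the main theorem of Li and Wootters \cite{LW21}, stated here with an explicit constant.

\begin{theorem}\label{thm:main}
Let $k\ge3$. Over any field, a linear $k$-batch code of length $N$ with a systematic encoding has redundancy at least $\frac19\sqrt{Nk}$.
\end{theorem}

Our proof consists of an exchange of recovery sets, followed by the determinant of a diagonal matrix. The systematic encoding enters only through the exchange. In characteristic two that step can be skipped, which gives an extension that we have not seen stated before.

\begin{theorem}\label{thm:two}
Over a field of characteristic two, Theorem~\ref{thm:main} holds for all linear $k$-batch codes, systematic or not.
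\end{theorem}

\subsection{Related work}

\paragraph{Prior proofs.}
Rao and Vardy \cite{RV16} and Wootters \cite{Woo16} proved $r=\Omega(\sqrt n)$ for $k\ge3$, the former for binary codes and the latter for systematic ones. For constant $k$ this is optimal up to a logarithmic factor \cite{VY16}. See \cite{HPPVY21} for constructions with larger $k$.

The earlier proofs of Theorem~\ref{thm:main} request $t=\lfloor k/3\rfloor$ symbols three times each. Much of their work comes from one difficulty: a recovery set for one requested symbol may contain the position of another.
\begin{itemize}
\item Li and Wootters \cite{LW21} work in the $2t$-th tensor power of the dual code. They show that each of their tensors contains at most $3^t$ basis tensors of a special form, and then greedily extract a triangular subfamily.
\item Alrabiah and Guruswami \cite{AG21} use polynomials of degree $2t$ in $r$ variables, one for each $t$-subset of $[n]$. They pass to \emph{ordered} batch codes, in which the dependencies among the requested symbols form an acyclic digraph, and use acyclicity to show that a certain coefficient does not cancel. Kong and Elishco \cite[Section III]{KE23} generalize this argument, and our description follows their account.
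\end{itemize}
We remove these dependencies at the outset (Claim~\ref{cl:exchange}). After that, the only objects whose linear independence we need are distinct monomials (Claim~\ref{cl:minors}). No tensor powers, greedy selection, digraphs or analysis of cancellations are needed.

\paragraph{Ideas taken from earlier work.}
The triple request comes from \cite{LW21}, and the comparison of $\binom nt$ with the dimension of a space of polynomials appears in \cite{AG21}. For $t=1$ our argument is essentially that of \cite{RV16,Woo16}, and the proof of Theorem~\ref{thm:two} uses a variant of a product identity from \cite{RV16}. The exchange step is elementary and probably folklore. A similar use of singleton recovery sets, for three requests, appears in \cite{VY16,BGNY26}. Obtaining a binomial bound from determinants is in the spirit of Lov\'asz's proof of the two families theorem \cite{Lov77}.

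\subsection{Preliminaries}

\paragraph{Basic notation.}
Write $[N]=\{1,\dots,N\}$. The coordinates of $v\in\F^N$ are $v(1),\dots,v(N)$, and $\supp(v)$ is the set of positions at which $v$ is nonzero. The unit vectors are $e_1,\dots,e_N$, and $\langle v,w\rangle=\sum_u v(u)w(u)$.

\paragraph{Dual codes and recovery vectors.}
A \emph{dual codeword} is a vector $v$ with $\langle v,C(x)\rangle=0$ for all $x$. A batch code is injective, so its dual codewords form a space of dimension $r$.

We say that $v$ \emph{recovers} $i\in[n]$ if $\langle v,C(x)\rangle=x_i$ for all $x$. In this language, Definition~\ref{def:batch} says that any $k$ (or fewer) requests are recovered by vectors with pairwise disjoint supports. If two vectors recover the same index, their difference is a dual codeword. If the encoding is systematic, $e_i$ recovers $i$.

\paragraph{Minors.}
Let $P,Q$ be $t\times r$ matrices and let $M$ be an $r\times r$ matrix over a commutative ring. The Cauchy--Binet formula, applied twice, gives
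\begin{equation}\label{eq:cb}
\det(PMQ^\top)=\sum_{\substack{S,T\subseteq[r]\\ |S|=|T|=t}}\det(P_S)\,\det(M_{S,T})\,\det(Q_T).
\end{equation}
Here $P_S$ and $Q_T$ consist of the columns indexed by $S$ and $T$, and $M_{S,T}$ is the submatrix with rows $S$ and columns $T$.

\section{Proof of the main theorem}

\subsection{Sketch of the proof}

Let $H$ be a parity-check matrix, and consider the $r\times r$ matrix $M=H\diag(y_1,\dots,y_N)H^\top$, where the $y_u$ are variables. Two dual codewords that overlap only at position $i$ express $y_i$ as a linear combination of the entries of $M$. If this can be done for every $i\in[n]$, then $n\le r^2$.

The batch property does this for any $t$ indices at once, with no other overlaps. Taking a determinant then expresses the product of the $t$ corresponding variables as a linear combination of the $t\times t$ minors of $M$. So $n\le r^2$ becomes $\binom nt\le\binom rt^2$, which says roughly that $n/t\le(r/t)^2$.

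\subsection{Full proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Requesting one symbol $k$ times shows that $k\le N$. If $n\le N/2$, then $r\ge N/2\ge\frac12\sqrt{Nk}$, so assume $n>N/2$. Put $t=\lfloor k/3\rfloor$. Then $k/5\le t\le N/3<n$.

\begin{claim}\label{cl:exchange}
For every $t$-set $I\subseteq[n]$, there are vectors $f_i,g_i$ recovering $i$, for $i\in I$, such that the $3t$ vectors $e_i,f_i,g_i$ have pairwise disjoint supports.
\end{claim}

\begin{proof}
Requesting each $i\in I$ three times gives vectors $d_i,f_i,g_i$ recovering $i$, with all $3t$ supports disjoint. We replace $d_i$ by $e_i$, one $i$ at a time.

This keeps the supports disjoint unless some other vector $v$ in the list has $v(i)\ne0$. In that case $v$ is unique and $d_i(i)=0$, and we first replace $v$ by
\[
v+v(i)\,(d_i-e_i).
\]
The new vector recovers the same index as $v$, because $d_i-e_i$ is a dual codeword. It vanishes at $i$, and any position it gains lies in $\supp(d_i)$, which is being vacated. So the supports remain disjoint. A unit vector $e_j$ placed earlier is never changed, since $e_j(i)=0$.
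\end{proof}

Let $H$ be an $r\times N$ matrix whose rows are a basis of the dual codewords. Let $y_1,\dots,y_N$ be variables, and set
\[
Y=\diag(y_1,\dots,y_N),\qquad M=HYH^\top.
\]

\begin{claim}\label{cl:minors}
For every $t$-set $I\subseteq[n]$, the monomial $\prod_{i\in I}y_i$ is an $\F$-linear combination of the $t\times t$ minors of $M$.
\end{claim}

\begin{proof}
Take $f_i,g_i$ from Claim~\ref{cl:exchange}. Let $A$ and $B$ be the $t\times N$ matrices with rows $e_i-f_i$ and $e_i-g_i$, respectively, for $i\in I$. These rows are dual codewords, so $A=PH$ and $B=QH$ for some $P,Q\in\F^{t\times r}$. Since the supports are disjoint,
\[
(e_i-f_i)\,Y\,(e_j-g_j)^\top=e_iYe_j^\top\qquad\text{for all }i,j\in I.
\]
That is,
\[
PMQ^\top=AYB^\top=\diag(y_i:i\in I).
\]
Now take determinants and apply \eqref{eq:cb}.
\end{proof}

The matrix $M$ does not depend on $I$, and distinct monomials are linearly independent. So the $\binom rt^2$ minors span a space of dimension at least $\binom nt$. In particular $r\ge t$, and the standard estimates for binomial coefficients give
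\begin{equation}\label{eq:count}
\Big(\frac nt\Big)^{t}\le\binom nt\le\binom rt^2\le\Big(\frac{er}{t}\Big)^{2t}.
\end{equation}
Therefore $r\ge\frac1e\sqrt{nt}\ge\frac1e\sqrt{Nk/10}\ge\frac19\sqrt{Nk}$.
\end{proof}

\subsection{Non-systematic codes in characteristic two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
As before, assume $n>N/2$ and put $t=\lfloor k/3\rfloor$. Regard $x_1,\dots,x_n$ as variables, and let $c_1,\dots,c_N$ be the coordinates of $C(x)$, which are linear forms in these variables. This time set $Y=\diag(c_1^2,\dots,c_N^2)$ and $M=HYH^\top$.

Given a $t$-set $I\subseteq[n]$, request each $i\in I$ three times to get vectors $d_i,f_i,g_i$ recovering $i$, with all $3t$ supports disjoint. Let $A$ and $B$ have rows $d_i-f_i$ and $d_i-g_i$, respectively. Again $A=PH$ and $B=QH$ for some $P,Q\in\F^{t\times r}$. By disjointness, $PMQ^\top=AYB^\top$ is diagonal. In characteristic two, its $(i,i)$ entry is
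\[
\sum_{u=1}^N d_i(u)^2c_u^2=\Big(\sum_{u=1}^N d_i(u)\,c_u\Big)^2=x_i^2.
\]
By \eqref{eq:cb}, each of the $\binom nt$ monomials $\prod_{i\in I}x_i^2$ is an $\F$-linear combination of the $t\times t$ minors of $M$. Hence \eqref{eq:count} holds, and the bound follows as above.
\end{proof}

\end{document}
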